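\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Hf}{\mathcal{H}_{\rm fin}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf On 2d induced gravity with arbitrary states\\ and non-smooth metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The action that conformal matter induces for two-dimensional gravity depends on the state of the matter. We find this action exactly, in real time and in the light-cone gauge, for every density matrix of a unitary CFT on a circle, and we determine the geometries on which it exists. The two metrics of the Schwinger--Keldysh contour define, through their light rays, a homeomorphism $\gamma$ of the circle. If $\log\gamma'\in H^{1/2}$, the influence functional is the average of an explicit unitary operator, up to a state-independent factor. Otherwise it tends to zero for every state and every smooth regularization. Spatial regularity $H^{3/2}$ of the metric is sufficient, and no lower Sobolev exponent is. In particular, at every central charge the unitary highest weight representations of the diffeomorphism group extend to the Weil--Petersson group and no further. The best general result we know of required diffeomorphisms of class $H^s$ with $s>3$. The Euclidean expansion of the formula proves to all orders the action proposed by Sadekov for a primary state, and includes all descendants.
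\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

The light-cone solution of two-dimensional gravity, due to Polyakov and to Knizhnik, Polyakov and Zamolodchikov \cite{Pol,KPZ}, starts from the action induced by conformal matter in its vacuum. A fluctuating geometry has no preferred vacuum, so one should ask what happens in other states. A fluctuating geometry is not smooth either, so one should also ask on which metrics the answer makes sense.

We first recall the Euclidean problem. In the gauge $ds^2=dx_+dx_-+h\,dx_+^2$, with $x_-=z$ and $x_+=\bar z$, the induced action is defined by the series
\begin{equation}\label{series}
e^{-W}=\Big\langle \exp\Big(-\frac1\pi\int d^2z\;h\,T_{--}\Big)\Big\rangle .
\end{equation}
In the vacuum it is Polyakov's action $S_P$. Sadekov \cite{Sad} took the average in a primary state of weight $\Delta$. From the first three orders and a covariance argument he proposed the result
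\begin{equation}\label{sad}
W=S_P-\Delta\log\partial\Phi(0),\qquad \bar\partial\Phi=h\,\partial\Phi .
\end{equation}
He also treated the thermal free boson, and left descendants open. He pointed out that a dynamical metric in a generic state requires the Schwinger--Keldysh formalism. There (\ref{series}) is replaced by the influence functional (see \cite{LM} for its use in two dimensions)
\begin{equation}\label{SK}
Z_\rho[h^{\rm f},h^{\rm b}]=e^{iW_\rho}=\tr\big(\rho\;U[h^{\rm b}]^\dagger\,U[h^{\rm f}]\big).
\end{equation}
Here $\rho$ is the initial density matrix, $U[h]$ is the evolution operator of the matter, and the two metrics belong to the forward and backward branches of the contour.

For smooth backgrounds the tools needed to compute (\ref{SK}) exist. Fewster and Hollands \cite{FH} used conformal welding to find the average of the exponential of a smeared stress tensor in vacuum, highest weight and thermal states; see also \cite{GK}. Welding as a triangular decomposition of diffeomorphisms, and its relation to K\"ahler potentials, are studied in \cite{Ner,AST}. The transformation law of descendants is given in \cite{Gab,Hua}, and the operators attached to smooth annuli are constructed in \cite{HT}.

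Much less is known without smoothness. Carpi, Del Vecchio, Iovieno and Tanimoto \cite{CDIT} proved that positive energy representations of the diffeomorphism group extend to the Sobolev diffeomorphisms of class $H^s$ with $s>3$. For certain representations with integer central charge, realized in Fock space, $s>2$ suffices \cite{DIT}. Whether this holds at general central charge is stated as open in \cite{CDIT}. For the free boson a sharp criterion follows from Shale's theorem \cite{Shale} and the Hilbert--Schmidt characterization of the Weil--Petersson class \cite{TT,HS}, but that argument needs a free field.

In this paper we obtain the following results for an arbitrary unitary CFT and an arbitrary $\rho$.
\begin{enumerate}
\item For smooth metrics, (\ref{SK}) is given by a closed formula, which implies (\ref{sad}) to all orders together with its extension to descendants (Theorem \ref{T1}).
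\item The formula defines a unitary operator for every light-ray map $\gamma$ with $\log\gamma'\in H^{1/2}$. For every other homeomorphism the regularized $Z_\rho$ tends to zero (Theorem \ref{T2}). This lowers the bound $s>3$ to $s>3/2$ at every central charge and identifies the exact endpoint.
\item The formula holds, with its phase, for metrics of class $L^1_tH^{3/2}_\theta$ (Theorem \ref{T3}). The exponent $3/2$ cannot be lowered.
\end{enumerate}
Theorem \ref{T1} combines the known ingredients listed above, and we prove it in full because we need its precise form. The main new results are Theorems \ref{T2} and \ref{T3}.

\section{CFT with arbitrary state}\label{State}

We put the theory on the cylinder $\theta\sim\theta+2\pi$. With $y_\mp=t\pm\theta$, the light-cone metric is $ds^2=dy_+(dy_-+h\,dy_+)$, where $|h|<1$. One family of light rays does not feel $h$, and the corresponding chirality cancels in (\ref{SK}). The other family obeys
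\begin{equation}\label{vel}
\frac{d\theta}{dt}=-v,\qquad v=\frac{1+h}{1-h}.
\end{equation}

We assume that the Hilbert space $\Hs$ is a countable direct sum of irreducible unitary highest weight Virasoro modules with a common central charge $c>0$. The finite linear combinations of descendants form a dense subspace $\Hf$. Scalar products are antilinear in the first argument. For $a=\sum\hat a_ne^{in\theta}$ we set $T(a)=\sum\hat a_nL_n$, and we write $T_{--}(z)=\sum L_nz^{-n-2}$. The matter evolves with the Hamiltonian $T(v)$. Real counterterms, such as the Casimir energy, would only multiply (\ref{SK}) by a state-independent phase.

The operator $U=U[h^{\rm b}]^\dagger U[h^{\rm f}]$ describes evolution with $v^{\rm f}$, followed by evolution with $-v^{\rm b}$ in reversed time. We parametrize the whole contour by $t\in[0,1]$. It is then enough to study
\begin{equation}\label{evol}
i\dot U_t=T(v_t)U_t,\quad U_0=1;\qquad \dot\gamma_t=-v_t\circ\gamma_t,\quad\gamma_0=\mathrm{id}
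\end{equation}
for an arbitrary real $v$. We write $U=U_1$ and call $\gamma=\gamma_1$ the \emph{light-ray map}. Circle homeomorphisms are always understood as lifts, that is, as increasing maps with $\gamma(\theta+2\pi)=\gamma(\theta)+2\pi$.

In this section $v$ is smooth in $\theta$ and piecewise smooth in $t$. Then $U_t$ exists, is unitary, and preserves each irreducible summand and the smooth vectors of $L_0$ \cite{GW,TL}. On these vectors, for every smooth $b$,
\begin{equation}\label{cov}
T(\gamma_*b)\,U=U\,T(b)+\mathrm{const}\cdot U ,
\end{equation}
where $\gamma_*b$ is the push-forward of the vector field $b\,\partial_\theta$. This is the integrated form of the relation $i[T(v),T(b)]=T(v'b-vb')+\mathrm{const}$.

\subsection{The exact formula}

Let $\mathbb D$ be the unit disc and $\mathbb D^*$ its exterior. A quasisymmetric $\gamma$ has a unique \emph{conformal welding}. This is a pair of conformal maps $f$ of $\mathbb D$ and $g$ of $\mathbb D^*$ onto the two sides of a Jordan curve $\Gamma$, such that
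\begin{equation}\label{weld}
f(e^{i\theta})=g(e^{i\gamma(\theta)}),\qquad f=\lambda\hat f,\quad \hat f=z+a_2z^2+\dots,\qquad g=z+b_0+b_1z^{-1}+\dots
\end{equation}
For smooth $\gamma$ both maps are smooth up to the boundary and depend smoothly on parameters \cite{Kir,FH}. The lift of $\gamma$ fixes a branch $\ell=\log\lambda$:
\begin{equation}\label{ell}
\ell=i\big(\gamma(\theta)-\theta\big)+\log\frac{g(z)}{z}\Big|_{z=e^{i\gamma(\theta)}}-\log\frac{\hat f(z)}{z}\Big|_{z=e^{i\theta}},
\end{equation}
where the two logarithms vanish at $\infty$ and at $0$ respectively. We also use the reflected map $\check g(z)=1/\overline{g(1/\bar z)}=z-\bar b_0z^2+\dots$

A series $\phi=z+O(z^2)$ can be written uniquely as $\exp\big(\sum_{n\ge1}\alpha_nz^{n+1}\partial_z\big)z$. Put $R(\phi)=\exp\sum_{n\geq1}\alpha_nL_n$ and $R(f)=e^{\ell L_0}R(\hat f)$. These operators are invertible on $\Hf$, where all sums terminate. They implement changes of coordinate \cite{Gab,Hua}:
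\begin{equation}\label{RT}
R(\phi)T_{--}(z)R(\phi)^{-1}=\phi'(z)^2\,T_{--}(\phi(z))+\frac{c}{12}S\phi(z),
\end{equation}
with $S$ the Schwarzian derivative. The answer is built from three objects:
\begin{align}
\Xi_\gamma(u,w)&=\big\langle R(\check g)u,\;R(f)w\big\rangle,\qquad u,w\in\Hf,\label{Xi}\\
J(v,\gamma)&=\sum_{n\ge2}\hat v_n\,s_n(\gamma),\qquad\text{where}\quad z^2Sg(z)=\sum_{n\ge2}s_n(\gamma)z^{-n},\label{J}\\
I(\gamma)&=\frac1\pi\int_{\mathbb D}\Big|\frac{f''}{f'}\Big|^2d^2z+\frac1\pi\int_{\mathbb D^*}\Big|\frac{g''}{g'}\Big|^2d^2z+4\log|\lambda| .\label{I}
\end{align}
The last one is the universal Liouville action of Takhtajan and Teo \cite{TT}, divided by $\pi$. It equals the Loewner energy of $\Gamma$ \cite{Wang}.

\begin{theorem}\label{T1}
For smooth $v$ and all $u,w\in\Hf$,
\begin{equation}\label{main}
\langle u,Uw\rangle=Z_0\;\Xi_\gamma(u,w),\qquad Z_0=\exp\Big(-\frac{ic}{12}\int_0^1J(v_t,\gamma_t)\,dt\Big),\qquad |Z_0|=e^{-cI(\gamma)/48}.
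\end{equation}
Hence, for any orthonormal basis $e_i\in\Hf$ and any density matrix,
\begin{equation}\label{Zrho}
Z_\rho=Z_0\,\lim_{N\to\infty}\sum_{i,j\le N}\langle e_j,\rho\,e_i\rangle\;\Xi_\gamma(e_i,e_j).
\end{equation}
\end{theorem}

Formula (\ref{Zrho}) follows from (\ref{main}) because the truncations of $\rho$ converge in trace norm. It covers, for instance, Gibbs states at all temperatures. The next two subsections prove (\ref{main}).

\subsection{Ward identities}

For a map $\phi$ put $\xi_n^\phi=\phi^{n+1}/(z\phi')$, regarded as a function on the unit circle. The vector fields $\xi_n^f\partial_\theta$ and $\xi_n^g\partial_\theta$ are the pull-backs by $f$ and $g$ of the same field $i\zeta^{n+1}\partial_\zeta$ on $\Gamma$. Therefore $\gamma_*\xi_n^f=\xi_n^g$. On the circle $\bar g=1/\check g$, which gives $\overline{\xi_n^g}=\xi_{-n}^{\check g}$.

For $\phi=f$ or $\check g$, the function $\xi_n^\phi$ contains only modes $\geq n$, so $T(\xi_n^\phi)$ preserves $\Hf$. Multiplying (\ref{RT}) by $\phi^{n+1}/\phi'$ and taking the residue, we get
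\begin{equation}\label{RL}
R(\phi)\,T(\xi_n^\phi)\,R(\phi)^{-1}=L_n+\mathrm{const}.
\end{equation}
On an irreducible summand consider the form
\[
M(u,w)=\big\langle R(\check g)^{-1}u,\;U\,R(f)^{-1}w\big\rangle ,
\]
which is nonzero because $U$ is unitary. Applying (\ref{RL}) for $f$, then (\ref{cov}), then (\ref{RL}) for $\check g$, we find
\begin{equation}\label{ward}
(\mathcal L_nM)(u,w):=M(L_{-n}u,w)-M(u,L_nw)=\kappa_nM(u,w)
\end{equation}
with some constants $\kappa_n$. The operators $\mathcal L_n$ on forms satisfy $[\mathcal L_m,\mathcal L_n]=(m-n)\mathcal L_{m+n}$, since the two central terms cancel. Acting on $M$ gives $(m-n)\kappa_{m+n}=0$, so all $\kappa_n$ vanish.

Thus $M$ is an invariant form on a highest weight module. Moving creation operators from one argument to the other shows that $M=m_\Delta\langle\cdot,\cdot\rangle$. We have obtained
\begin{equation}\label{mDelta}
\langle u,Uw\rangle=m_\Delta\,\Xi_\gamma(u,w),\qquad m_\Delta\ne0 .
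\end{equation}

\subsection{The primary state}

To find $m_\Delta$ we follow the method of \cite{FH} and differentiate the amplitude $A(t)=\langle\Delta|U_t|\Delta\rangle=m_\Delta e^{\ell\Delta}$. The average of (\ref{RT}) in the state $|\Delta\rangle$, for $\phi=\check g$, is
\[
\sum_{n\ge0}z^{n-2}\langle\Delta|R(\check g)L_{-n}|\Delta\rangle=\Delta\Big(\frac{\check g'}{\check g}\Big)^2+\frac c{12}S\check g .
\]
We reflect this identity in the circle and use (\ref{mDelta}):
\[
\frac1A\sum_{n\ge0}z^{-n}\langle\Delta|L_nU_t|\Delta\rangle=\Delta\Big(\frac{zg'}{g}\Big)^2+\frac{c}{12}z^2Sg .
\]
Together with (\ref{evol}) this gives
\begin{equation}\label{Adot}
\frac{\dot A}{A}=-i\Delta\int_0^{2\pi}\frac{d\theta}{2\pi}\,v\Big(\frac{zg'}{g}\Big)^2-\frac{ic}{12}J(v_t,\gamma_t).
\end{equation}

Now introduce $X=\dot f\circ f^{-1}$ and $Y=\dot g\circ g^{-1}$, holomorphic inside and outside $\Gamma$ respectively. The time derivative of (\ref{weld}) is
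\begin{equation}\label{XY}
(X-Y)\circ g=-v\,\partial_\theta g\qquad\text{on the circle}.
\end{equation}
We have $X(\zeta)=\dot\ell\zeta+O(\zeta^2)$ at zero, and $Y$ is bounded at infinity. Hence
\[
\dot\ell=\frac1{2\pi i}\oint_\Gamma(X-Y)\frac{d\zeta}{\zeta^2}=-i\int_0^{2\pi}\frac{d\theta}{2\pi}\,v\Big(\frac{zg'}{g}\Big)^2 .
\]
The first term of (\ref{Adot}) is therefore $\Delta\dot\ell$, and $m_\Delta=Z_0$ for every $\Delta$. Finally, Appendix \ref{AppA} shows that along every smooth solution of $\dot\gamma_t=-v_t\circ\gamma_t$, with any initial value,
\begin{equation}\label{Idot}
\frac{d}{dt}I(\gamma_t)=-4\im J(v_t,\gamma_t).
\end{equation}
Since $I(\mathrm{id})=0$, this gives $|Z_0|=e^{-cI/48}$ and completes the proof of Theorem \ref{T1}.

\subsection{Euclidean signature and descendants}\label{Eucl}

We now return to (\ref{series}). Let $h$ be smooth, supported in an annulus around the origin, and have finitely many angular harmonics. Put $z=e^{\tau+i\theta}$, $\mu=h\bar z/z$ and $v=(1+\mu)/(1-\mu)$. We understand the exponential in (\ref{series}) as the formal series
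\begin{equation}\label{radial}
\mathcal R\exp\Big(-\int d\tau\;e^{\tau L_0}\,T(v-1)\,e^{-\tau L_0}\Big),
\end{equation}
where $\mathcal R$ is radial ordering. The part of the exponent linear in $h$ is $-\frac1\pi\int h\,T_{--}$. The nonlinear part consists of contact terms, which fix the prescription at coincident points.

If $v-1=\sum p_n(\tau)e^{in\theta}$, then (\ref{radial}) is the Dyson series of (\ref{evol}) for the complex field $a_\tau=-i\sum p_ne^{-n\tau}e^{in\theta}$. First take a real trigonometric polynomial $a$ as the field in (\ref{evol}). The function $F_\tau=f\circ\gamma_\tau^{-1}$ solves $\partial_\tau F=a\,\partial_\theta F$. Its initial value $f$ has only positive modes, and its final value $g$ differs from $e^{i\theta}$ by non-positive modes. These conditions determine $F$ order by order in $a$, as a Laurent polynomial in $e^{i\theta}$.

At each order, then, the first identity in (\ref{main}) is a polynomial identity in $a$, and so it remains true for complex $a$. For the field $a_\tau$ above, the function $\Phi=F_\tau(e^{\tau+i\theta})$ obeys $\partial_\tau\Phi=-iv\,\partial_\theta\Phi$. This is the Beltrami equation $\bar\partial\Phi=h\,\partial\Phi$.

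We conclude that, to all orders, the matrix element of (\ref{radial}) between any $u,w\in\Hf$ equals its vacuum value $e^{-S_P}$ times $\langle R(\check g)u,R(f)w\rangle$. Here $f$ and $g$ are the expansions of $\Phi$ at zero and at infinity, with the normalization $\Phi(0)=0$ and $\Phi=z+O(1)$ at infinity.

For a primary state the factor is $\lambda^\Delta=(\partial\Phi(0))^\Delta$, which proves (\ref{sad}). For the normalized state $L_{-1}|\Delta\rangle/\sqrt{2\Delta}$ we use $R(\hat f)L_{-1}|\Delta\rangle=(L_{-1}+2\Delta a_2)|\Delta\rangle$ and obtain
\begin{equation}\label{desc}
W=S_P-\Delta\log\lambda-\log\big(\lambda-2\Delta\,a_2b_0\big).
\end{equation}
To first order, $a_2=-\frac1\pi\int h z^{-3}d^2z$ and $b_0=\frac1\pi\int hz^{-1}d^2z$. The term $a_2b_0$ thus reproduces the extra contribution $2\Delta(x_-^{-1}y_-^{-3}+x_-^{-3}y_-^{-1})$ to the two-point function found in \cite{Sad}.

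\section{Non-smooth light-ray maps}\label{Rough}

By Theorem \ref{T1}, the formula
\begin{equation}\label{Uhat}
\langle u,\hat U(\gamma)w\rangle=e^{-cI(\gamma)/48}\;\Xi_\gamma(u,w)
\end{equation}
defines a unitary operator for every smooth $\gamma$, and $U$ differs from it by a phase. Concatenation of paths shows that $\hat U(\gamma)\hat U(\eta)$ equals $\hat U(\gamma\eta)$ up to a phase. The factor $\Xi_\gamma$ involves only Taylor coefficients at $0$ and $\infty$, which do not feel the short-distance structure of $\gamma$. That structure enters only through the number $I(\gamma)$, which is the same for all states. We use this to remove the smoothness assumption.

\subsection{The Weil--Petersson class}

A homeomorphism belongs to the Weil--Petersson group $\WP$ if it is absolutely continuous and $\log\gamma'\in H^{1/2}$. We set $I(\gamma)=\infty$ outside $\WP$. We use the following published facts.
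\begin{itemize}
\item[(W1)] A homeomorphism lies in $\WP$ if and only if it is quasisymmetric and the integrals in (\ref{I}) converge \cite{TT,Shen}. Moreover, $I(m\gamma)=I(\gamma)$ for every M\"obius map $m$ of the circle \cite{TT,Wang}.
\item[(W2)] The elements of $\WP$ that fix three chosen points form a topological group $T_0(1)$. Smooth maps are dense in it, convergence in it implies uniform convergence, and $I$ is continuous on it \cite{TT}. Its topology is given by the $H^{1/2}$ distance between the functions $\log\gamma'$ \cite{Shen}.
\item[(W3)] Define the Grunsky matrix $B$ by $\log\frac{g(z)-g(\zeta)}{z-\zeta}=-\sum_{j,l\geq1} B_{jl}z^{-j}\zeta^{-l}/\sqrt{jl}$. On $\WP$ one has $\|B\|<1$ and $I=-12\log\det(1-BB^\dagger)$ \cite{TT}.
\item[(W4)] The curve $\Gamma$ is a $K$-quasicircle, with $K$ controlled by an upper bound on $I$ \cite{RW,Wang}.
\end{itemize}
We also need the following compactness statement, proved in Appendix \ref{AppB}.

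\begin{lemma}
Let $\gamma_k\in\WP$ converge uniformly to a homeomorphism $\gamma$, and let $I(\gamma_k)$ be bounded. Then $\gamma\in\WP$ and $I(\gamma)\le\liminf I(\gamma_k)$. Moreover, $\ell_k\to\ell$, and all expansion coefficients of $\hat f_k$ and $g_k$ converge to those of $\hat f$ and $g$.
\end{lemma}

\subsection{Unitarity and its breakdown}

\begin{theorem}\label{T2}
(a) For every $\gamma\in\WP$, formula (\ref{Uhat}) defines a unitary operator on $\Hs$. These operators form a projective representation of $\WP$.

(b) Let $\gamma_k\in\WP$ converge uniformly to a homeomorphism $\gamma$, and let $I(\gamma_k)\to I_\infty<\infty$. Then $\gamma\in\WP$, $I(\gamma)\le I_\infty$, and
\begin{equation}\label{defect}
\hat U(\gamma_k)\longrightarrow e^{-c\,(I_\infty-I(\gamma))/48}\;\hat U(\gamma)\qquad\text{weakly}.
\end{equation}
The convergence is strong if and only if $I_\infty=I(\gamma)$.

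(c) If $\gamma_k\in\WP$ and $I(\gamma_k)\to\infty$, then $\hat U(\gamma_k)\to0$ weakly. This happens whenever $\gamma_k$ converges uniformly to a homeomorphism outside $\WP$.
\end{theorem}

\begin{proof}
\emph{Step 1: matrix elements.} Fix $u,w\in\Hf$. The quantity $\Xi_\gamma(u,w)$ is a finite sum of terms $e^{\ell E}P$, where $E\ge0$ and $P$ is a fixed polynomial in the coefficients of $\hat f$ and the conjugate coefficients of $\check g$. Both maps are normalized univalent functions on $\mathbb D$, so each coefficient is bounded by a universal constant. The area enclosed by $\Gamma$ is at least $\pi|\lambda|^2$, and by the area theorem for $g$ it is at most $\pi$. Hence $|e^{\ell E}|\le1$, and
\begin{equation}\label{bound}
|\Xi_\gamma(u,w)|\le C(u,w)\qquad\text{for all }\gamma\in\WP .
\end{equation}
This bound and the Lemma give the limits in (b) and (c) at the level of forms on $\Hf$. The Lemma also gives the last sentence of (c). Whenever the $\hat U(\gamma_k)$ are known to be unitary, convergence of the forms implies weak operator convergence.

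\emph{Step 2: unitarity on $T_0(1)$.} Let $\gamma\in T_0(1)$, and choose smooth $\gamma_k\to\gamma$ in $T_0(1)$. By (W2), $I(\gamma_k)\to I(\gamma)$. By Step 1, the unitaries $\hat U(\gamma_k)$ converge weakly to a contraction $V$ with matrix elements (\ref{Uhat}).

Since $T_0(1)$ is a topological group, the smooth maps $\gamma_j^{-1}\gamma_k$ tend to the identity in $T_0(1)$ as $j,k\to\infty$. Thus $I(\gamma_j^{-1}\gamma_k)\to0$, and Step 1 gives $\hat U(\gamma_j^{-1}\gamma_k)\to1$ weakly. For a unit vector $\psi$, any $\varepsilon>0$ and all large $j,k$ we then have
\[
\big|\langle\hat U(\gamma_j)\psi,\hat U(\gamma_k)\psi\rangle\big|=\big|\langle\psi,\hat U(\gamma_j^{-1}\gamma_k)\psi\rangle\big|\ge1-\varepsilon .
\]
Letting $k\to\infty$ at fixed $j$ gives $\|V\psi\|\ge1-\varepsilon$. So $V$ is an isometry. The same argument with $\gamma_j\gamma_k^{-1}$ shows that $V^\dagger$ is an isometry. Hence $V$ is unitary.

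\emph{Step 3: unitarity on $\WP$.} A general element of $\WP$ is $m\gamma$, with $m$ M\"obius and $\gamma\in T_0(1)$. Take $\gamma_k$ as in Step 2. By (W1), $I(m\gamma_k)\to I(m\gamma)$, so $\hat U(m\gamma)$ is the weak limit of $\hat U(m\gamma_k)=\omega_k\hat U(m)\hat U(\gamma_k)$, where $|\omega_k|=1$. Along a subsequence $\omega_k\to\omega$, and the limit $\omega\hat U(m)V$ is unitary.

Step 1 now proves (\ref{defect}) and (c). A weakly convergent sequence of unitaries converges strongly exactly when its limit is an isometry. This completes (b).

\emph{Step 4: the group law.} Given $\gamma,\eta\in\WP$, take smooth approximations $\gamma_k,\eta_k$ as in Step 3. By (b), $\hat U(\gamma_k)\hat U(\eta_k)$ converges strongly to the unitary $\hat U(\gamma)\hat U(\eta)$. Each of these products is a phase times $\hat U(\gamma_k\eta_k)$, and $\gamma_k\eta_k\to\gamma\eta$ uniformly. Pass to a subsequence on which the phases converge and $I(\gamma_k\eta_k)$ has a limit in $[0,\infty]$. By (b) and (c), $\hat U(\gamma)\hat U(\eta)$ is a scalar multiple of $\hat U(\gamma\eta)$. Unitarity forces the scalar to be a phase.
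\end{proof}

By a \emph{regularization} of a pair of metrics with light-ray map $\gamma$ we mean any sequence of smooth pairs whose light-ray maps converge uniformly to $\gamma$. For unitaries, weak convergence implies convergence of the average in every density matrix. Theorem \ref{T2} therefore has the following consequence.

\begin{corollary}
If $\gamma\notin\WP$, then $Z_\rho\to0$ for every state and every regularization. If $\gamma\in\WP$, every regularization has a subsequence along which $Z_\rho\to\omega\,\tr\big(\rho\,\hat U(\gamma)\big)$ for all $\rho$. The constant $\omega$ does not depend on $\rho$. It satisfies $|\omega|\le1$, with equality exactly when $I(\gamma_k)\to I(\gamma)$ along the subsequence.
\end{corollary}

Let us compare this with \cite{CDIT}. Suppose that $\gamma_k\to\gamma$ in the group of $H^s$ diffeomorphisms, with $s>3/2$. After a M\"obius normalization, $\log\gamma_k'$ converges in $H^{s-1}\subset H^{1/2}$. By (W1), (W2) and part (b), $\hat U(\gamma_k)\to\hat U(\gamma)$ strongly. So the representation extends continuously to this group for every $s>3/2$ and every $c$. In particular it extends to all $C^2$ diffeomorphisms, whereas \cite{CDIT} gives $C^4$. By part (c), it has no continuous extension to any homeomorphism outside $\WP$, along any uniformly convergent sequence of smooth maps.

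\section{Non-smooth metrics}\label{Metrics}

It remains to express the criterion through the metric itself and to control the constant $\omega$. The natural seminorm is
\[
\|v\|_*^2=\sum_{n\ge2}(n^3-n)|\hat v_n|^2=\frac{12}{c}\,\big\|T(v)|0\rangle\big\|^2 ,
\]
which for real $v$ is finite exactly when $v\in H^{3/2}$. If $\sup|h|<1$ and $h\in L^1_tH^{3/2}_\theta$, then the velocity (\ref{vel}) lies in the same space, by the standard composition estimate in $H^s\cap L^\infty$.

Such a field need not be Lipschitz, but it is log-Lipschitz, with a constant bounded by a multiple of $\|v_t\|_{H^{3/2}}$. By Osgood's lemma it has a unique flow of homeomorphisms $\gamma_t$, and convergence of fields in $L^1_tH^{3/2}_\theta$ implies uniform convergence of the flows \cite[Ch.~3]{BCD}. Shen \cite{Shen} showed that flows of $H^{3/2}$ fields lie in $\WP$. We need the stronger statement that $I$ converges under approximation of the field.

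\subsection{The action at the threshold}

\begin{theorem}\label{T3}
Let $v\in L^1([0,1],H^{3/2})$ be real, and let real smooth fields $v^k$ converge to $v$ in this space. Then $\gamma_t\in\WP$, and the evolution operators of $v^k$ converge strongly to a unitary operator $U$ that depends only on $v$. Formulas (\ref{main}) and (\ref{Zrho}) hold for $U$, and
\begin{equation}\label{lower}
|Z_0|\ge\exp\Big[-\frac{c}{24}\Big(\int_0^1\|v_t\|_*\,dt\Big)^2\Big].
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an a priori bound.} The Schwarzian $Sg$ is the value at $\zeta=z$ of $6\,\partial_z\partial_\zeta$ applied to the logarithm in (W3). Hence $s_n=-6\sum_{j+l=n}\sqrt{jl}\,B_{jl}$. Since $\sum_{j+l=n}jl=(n^3-n)/6$, the Cauchy--Schwarz inequality and (W3) give
\begin{equation}\label{sn}
\sum_{n\ge2}\frac{|s_n|^2}{n^3-n}\le6\tr BB^\dagger\le\frac I2,\qquad\text{so that}\qquad |J(v,\gamma)|\le\|v\|_*\sqrt{I(\gamma)/2}.
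\end{equation}
Combining this with (\ref{Idot}), we find that along any smooth flow
\begin{equation}\label{gron}
\Big|\sqrt{I(\gamma_t)}-\sqrt{I(\gamma_{t'})}\Big|\le\sqrt2\int_{t'}^t\|v_r\|_*\,dr,\qquad t'\le t.
\end{equation}
So $I(\gamma_t^k)$ is bounded uniformly in $k$ and $t$, where $\gamma^k_t$ is the flow of $v^k$. By the Lemma, $\gamma_t\in\WP$.

\emph{Step 2: convergence of the vacuum factor.} Let $\eta_t^k$ be any smooth solutions of $\dot\eta^k_t=-v^k_t\circ\eta^k_t$ such that $I(\eta_t^k)$ is uniformly bounded and $\eta_t^k\to\gamma_t$ uniformly for each $t$. We claim that
\begin{equation}\label{conv}
\int_0^1J(v^k_t,\eta^k_t)\,dt\longrightarrow Q:=\int_0^1J(v_t,\gamma_t)\,dt .
\end{equation}
By (\ref{sn}), replacing $v^k$ by $v$ on the left changes the integral by at most $C\int\|v^k-v\|_*dt$, which tends to zero. By the Lemma, $s_n(\eta^k_t)\to s_n(\gamma_t)$ for each $n$. These sequences are bounded in the weighted norm of (\ref{sn}), so they converge weakly. Hence $J(v_t,\eta_t^k)\to J(v_t,\gamma_t)$ for almost every $t$. The integrands are dominated by $C\|v_t\|_*$, which proves (\ref{conv}).

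Taking $\eta^k_t=\gamma_t^k$, we see that the vacuum factors converge to $Z_0=e^{-icQ/12}$. By (\ref{Idot}), $I(\gamma_1^k)\to I_\infty=-4\im Q$. The Lemma gives $I(\gamma_1)\le I_\infty$.

\emph{Step 3: the reverse inequality.} We run the flow backwards from a good approximation of its endpoint. Choose smooth $\chi_k\to\gamma_1$ uniformly with $I(\chi_k)\to I(\gamma_1)$, as in Step 3 of the proof of Theorem \ref{T2}. Put
\[
\eta_t^k=\gamma_t^k\circ(\gamma_1^k)^{-1}\circ\chi_k .
\]
These maps solve the flow equation for $v^k$ and converge uniformly to $\gamma_t$. Since $\eta_1^k=\chi_k$, inequality (\ref{gron}) bounds $I(\eta^k_t)$ uniformly. So (\ref{conv}) applies. Using (\ref{Idot}) and $I\ge0$, we obtain
\[
I_\infty=-4\im Q=\lim_k\big[I(\chi_k)-I(\eta_0^k)\big]\le I(\gamma_1).
\]

Hence $I_\infty=I(\gamma_1)$. By Theorem \ref{T2}(b), $\hat U(\gamma_1^k)\to\hat U(\gamma_1)$ strongly, and the phases converge by Step 2. This proves the convergence and (\ref{main}). The bound (\ref{lower}) is the limit of (\ref{gron}).
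\end{proof}

\subsection{Two examples below the threshold}

Take the backward metric flat, and let the forward metric be a wave $v^{\rm f}=1+a(\theta+t)$ that acts for unit time. Then $\gamma$ is the time-one flow of $-a$, and for smooth $a$ we have $U=e^{-iT(a)}$.

First let $a=\epsilon|\sin\theta|$ with $\epsilon>0$. This function is Lipschitz and lies in $H^s$ for every $s<3/2$. The map $\gamma$ is piecewise smooth, with one-sided derivatives $e^{\pm\epsilon}$ at $\theta=0$. So $\log\gamma'$ has a jump, and $\gamma\notin\WP$. By Gronwall's inequality, any uniform approximation of the metric by smooth ones is a regularization in the above sense. It gives $Z_\rho\to0$ in every state, however small $\epsilon$ is. Thus the exponent $3/2$ in Theorem \ref{T3} cannot be lowered.

Next let $a=A\cos n\theta$. The generators $K_\pm=L_{\mp n}/n$ and $K_0=L_0/n+\frac c{24}(n-\frac1n)$ span an $\mathfrak{su}(1,1)$ algebra. A lowest weight vector of weight $j$ has $\langle e^{ix(K_++K_-)}\rangle=(\cosh x)^{-2j}$. Applied to the vacuum, this shows that $Z_0>0$ and
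\[
I(\gamma)=4\Big(n-\frac1n\Big)\log\cosh\frac{nA}{2}.
\]
For small $A$ this saturates (\ref{lower}) to leading order. Now take $A=\epsilon n^{-3/2}$ and let $n\to\infty$. The metrics converge to the flat one in $H^s$ for every $s<3/2$, but $I\to\epsilon^2/2$. By (\ref{defect}),
\[
Z_\rho\longrightarrow e^{-c\epsilon^2/96}\qquad\text{for every }\rho .
\]
So every value of the damping factor in (\ref{defect}) between $0$ and $1$ occurs.

\section{Conclusion}\label{Concl}

We have found the light-cone action induced by unitary conformal matter in an arbitrary state on a circle. The state enters only through the form $\Xi_\gamma$, while the short-distance structure of the geometry enters only through the vacuum factor. Two geometries can interfere only if the light-ray map between them is of Weil--Petersson class. Otherwise the matter decoheres them completely, whatever its state. When they do interfere, the ambiguity of the regularization is a single state-independent constant. For metrics in $L^1_tH^{3/2}_\theta$, approximated in that norm, there is no ambiguity at all.

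These results have three limitations. The Euclidean statement of Section \ref{Eucl} is an identity of formal power series, although the real-time results are non-perturbative. The condition on $\gamma$ is necessary and sufficient, but the condition on the metric is only the best one on the Sobolev scale, since the roughness may cancel between the two branches. Finally, we have not integrated over metrics. The Corollary shows that a measure concentrated on light-ray maps outside $\WP$ would require an infinite renormalization of the vacuum factor. The form $\Xi_\gamma$ is defined whenever $\gamma$ has a unique welding, so it is a natural starting point for that problem.

\appendix

\section{Variation of the Liouville action}\label{AppA}

Here we prove (\ref{Idot}), which is a boundary form of the variational formula of \cite{TT}. Let $\sigma$ be the arc length on $\Gamma$, $\vartheta$ the tangent angle, and $\varkappa=d\vartheta/d\sigma$ the curvature.

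Put $\phi=\log f'$. Then $\dot\phi=X'\circ f$, and on the circle $d\im\phi=d\vartheta-d\theta$. We use Stokes' theorem, the identity $\bar\phi=\phi-2i\im\phi$, and $\oint\phi\,d\dot\phi=0$:
\[
\frac{d}{dt}\,\frac1\pi\int_{\mathbb D}|\phi'|^2d^2z=\frac2\pi\re\frac1{2i}\oint\bar\phi\,d\dot\phi=\frac2\pi\re\oint\dot\phi\,(d\vartheta-d\theta)=\frac2\pi\re\oint_\Gamma X'\varkappa\,d\sigma-4\re\dot\ell .
\]
The last term cancels the derivative of $4\log|\lambda|$ in (\ref{I}). The exterior integral is treated in the same way. The orientation is opposite, and there is no extra term because $g'(\infty)=1$. Hence
\[
\dot I=\frac2\pi\re\oint_\Gamma(X-Y)'\,\varkappa\,d\sigma .
\]
By (\ref{XY}), $X-Y=qe^{i\vartheta}$ with $q=-v\sigma_\theta$, where $\Gamma$ is now parametrized by $g(e^{i\theta})$. So $(X-Y)'=q_\sigma+i\varkappa q$, and integration by parts gives
\[
\dot I=\frac2\pi\int_0^{2\pi}v\,\sigma_\theta^2\,\varkappa_\sigma\,d\theta .
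\]
The Schwarzian of $\Gamma$ with respect to arc length is $\varkappa^2/2+i\varkappa_\sigma$. Computing the Schwarzian of $\theta\mapsto g(e^{i\theta})$ by the chain rule in two ways, we find
\[
\tfrac12-z^2Sg=\sigma_\theta^2\big(\tfrac12\varkappa^2+i\varkappa_\sigma\big)+S\sigma .
\]
The last term is real, so $\sigma_\theta^2\varkappa_\sigma=-\im(z^2Sg)$. Since $J=\int\frac{d\theta}{2\pi}\,v\,z^2Sg$, we obtain (\ref{Idot}).

\section{Continuity of the welding}\label{AppB}

Here we prove the Lemma. We use the standard compactness property of $K$-quasiconformal homeomorphisms of the sphere \cite{LV}. Suppose that such maps $F_k$ send triples of points with distinct limits to triples with distinct limits. Then a subsequence converges uniformly, together with the inverses, to a $K$-quasiconformal homeomorphism.

By (W4), each $f_k$ extends to a $K$-quasiconformal homeomorphism $F_k$ of the sphere, with $K$ independent of $k$. The map $E_k=g_k^{-1}\circ F_k$ is a $K$-quasiconformal self-map of $\mathbb D^*$ with boundary values $\gamma_k$. We extend it to the sphere by reflection. Since $\gamma$ is a homeomorphism, compactness applies with any three points of the circle. So $E_k\to E$ along a subsequence. The boundary values of $E$ are $\gamma$, which is therefore quasisymmetric.

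The map $F_k$ sends $0$, $E_k^{-1}(\infty)$, $E_k^{-1}(2)$ to $0$, $\infty$, $g_k(2)$. By Koebe's growth theorem for $\check g_k$, the points $g_k(2)$ stay in a compact subset of $\mathbb C\setminus\{0\}$. Along a further subsequence, $F_k\to F$ uniformly.

The maps $F|_{\mathbb D}$ and $F\circ E^{-1}|_{\mathbb D^*}$ are the uniform limits of $f_k$ and $g_k$, up to the boundary. They are conformal and satisfy (\ref{weld}). By uniqueness of the welding they are $f$ and $g$, so the whole sequence converges. This gives the convergence of the coefficients, and (\ref{ell}) gives $\ell_k\to\ell$. Fatou's lemma applied to (\ref{I}) gives $I(\gamma)\le\liminf I(\gamma_k)$, and $\gamma\in\WP$ by (W1).

\end{document}
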